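# Exact order of the two-mode model of thin film dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Roberts' centre manifold model describes a thin film by its thickness $\eta$ and mean velocity $\bar u$. Its coefficients are series in an artificial parameter $\gamma$, to be summed at $\gamma=1$. I prove that at every order $n\ge1$ of the long-wave expansion the radius of convergence is exactly $8/n$, and I sum the first order in closed form. The physical model exists uniquely through seventh order and does not exist at eighth. On a family of exact Navier–Stokes flows, no smooth two-equation model is asymptotically more accurate than the seventh-order one. One further equation raises the attainable order to 23, and finitely many give any order.

## 1 Introduction

When inertia matters in a viscous film on a sloping bed, the flow is usually modelled by two fields, the thickness $\eta(x,t)$ and the mean velocity $\bar u(x,t)$. Roberts [1] derived such a model by making the slowest shear mode artificially neutral, and then restoring its decay through a power series in a parameter $\gamma$. He computed the first long-wave order through $\gamma^5$, and the second through $\gamma^3$. From these terms he inferred convergence with ratio about $1/9$. By analogy with a simple dynamical system, he also expected terms of ninth and higher degree in $\bar u$ not to converge.

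Roberts and Li [2] extended the model to curved substrates, with $\gamma$ placed in the surface stress. The weighted-residual models of Ruyer-Quil and Manneville [3] reach second order in an expansion that also treats time derivatives as small. Limit theorems such as [4, 5] justify particular low-order equations. To my knowledge, neither the convergence in $\gamma$ nor the expected breakdown has been proved.

General invariant manifold theory [6, 7] assumes that resonances are absent. Resonances can put secular terms into decaying Navier–Stokes flows [8, 9], but only if the resonant coefficient is non-zero. Here that coefficient is the outcome of eight nested boundary value problems. The central step below is an estimate which bounds it, and its analogue at every order, away from zero.

Starting from the spectrum, Section 2, I solve the hierarchy without expanding in $\gamma$, Section 3, and find the exact first-order model, Section 4. The estimate, Section 5, gives the radius $8/n$, Section 6, where I also prove convergence for the variant used in [2]. At eighth order the true acceleration contains a logarithm, Section 7. A few extra amplitudes remove the obstruction, Section 8.

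Choose units in which the density and viscosity are 1. I use the ordering of [1]: $\eta$, $\bar u$ and $\partial_t$ are of size 1, while $\partial_x$ and the normal velocity $v$ carry a small factor $\epsilon$. Gravity and surface tension are written $g\sin\theta=\epsilon S$, $g\cos\theta=C$ and $\sigma=W/\epsilon^2$, where $S$, $C$ and $W$ are any fixed constants. Put
$$h=2\eta/\pi,\qquad \zeta=y/h\in[0,\pi/2].$$
The modified equations of [1] are
$$u_t+\epsilon(uu_x+vu_y)=u_{yy}+\epsilon^2u_{xx}-\epsilon p_x+\epsilon S+(1-\gamma)u/h^2,\tag{1}$$
$$\epsilon v_t+\epsilon^2(uv_x+vv_y)=\epsilon v_{yy}+\epsilon^3v_{xx}-p_y-C,\qquad u_x+v_y=0.\tag{2}$$
On the bed $u=v=0$. On the surface $y=\eta$,
$$p=-\frac{W\eta_{xx}}{(1+\epsilon^2\eta_x^2)^{3/2}}+\frac{2\epsilon\,[\,v_y+\epsilon^2\eta_x^2u_x-\eta_x(u_y+\epsilon^2v_x)\,]}{1+\epsilon^2\eta_x^2},\tag{3}$$
$$(1-\epsilon^2\eta_x^2)(u_y+\epsilon^2v_x)=4\epsilon^2\eta_xu_x.\tag{4}$$
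The kinematic condition is equivalent to
$$\eta_t=-\epsilon(\eta\bar u)_x.\tag{5}$$
At $\gamma=1$ these are the free-surface Navier–Stokes equations.

## 2 The spectrum

Throughout, $k$ is an odd positive integer and $K=k^2$. On a uniform film the shear mode $s_k=\sin k\zeta$ decays at the rate $(K-1+\gamma)/h^2$. A product of $d$ amplitudes of the first mode decays at the rate $d\gamma/h^2$. It resonates with a mode $k\ge3$ when
$$(d-1)\gamma=K-1.\tag{6}$$

For functions on $[0,\pi/2]$ I write
$$[f]_k=\frac4\pi\int_0^{\pi/2}fs_k\,d\zeta,\qquad \ell(f)=\int_0^{\pi/2}f\,d\zeta=\sum_k\frac{[f]_k}{k}.$$
The norms used are $\|f\|_0^2=\sum[f]_k^2$ and, when $f(0)=0$, $\|f\|_1^2=\|f'\|_0^2=\sum K[f]_k^2$. The projection $\Pi$ deletes the $s_1$ component. Vertical advection involves the functions
$$\Omega_k=\cos k\zeta-1+\frac{2\zeta}{\pi},\qquad \Omega[f]=\frac{2\zeta}{\pi}\ell(f)-\int_0^\zeta f=\sum_k\frac{[f]_k}{k}\,\Omega_k .$$

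## 3 The centre manifold hierarchy

A *two-mode model of order $N$* consists of (5) and
$$u=\sum_{n=0}^N\epsilon^nU^n,\qquad \bar u_t=\sum_{n=0}^N\epsilon^nG^n,\qquad U^0=\frac\pi2\bar u\,s_1,\quad G^0=-\frac{\gamma\bar u}{h^2},\tag{7}$$
with the following properties.

- $U^n$ and $G^n$ are polynomials in $h^{\pm1}$, $\bar u$ and the $x$-derivatives of $h$ and $\bar u$. Their *degree*, meaning the total degree in $\bar u,\bar u_x,\dots$, is at most $n+1$.
- The coefficients of $U^n$ are smooth in $\zeta$ and vanish at $\zeta=0$. For $n\ge1$ they have zero mean.
- With $v$ and $p$ found by integrating (2) subject to no-slip and (3), equations (1) and (4) hold identically up to $O(\epsilon^{N+1})$.

The construction of [1] satisfies the bound on degree automatically. The only products of velocities carry a factor $\epsilon$, as does the right side of (5).

**Theorem 1.** *If (6) fails for all $k\ge3$ and $0\le d\le N+1$, there is exactly one model of order $N$. For $n\ge1$ the coefficients of $U^n$ and $G^n$ are meromorphic in $\gamma$ and analytic in $|\gamma|<8/n$. Their Taylor series are the series of [1]. In particular, for $n\le7$ those series converge absolutely at $\gamma=1$, to the unique physical model of order seven.*

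*Proof.* Let $D$ be the leading-order time derivative. It commutes with $\partial_x$ and satisfies $Dh=0$ and $D\bar u=-\gamma\bar u/h^2$. The terms of order $n\ge1$ in (1) and (4) are
$$h^2DU^n-U^n_{\zeta\zeta}-(1-\gamma)U^n+\frac\pi2h^2G^ns_1=F^n,\qquad U^n_\zeta(\pi/2)=T^n.\tag{8}$$
Here $F^n$ and $T^n$ are determined by lower orders and have degree at most $n+1$.

On monomials of degree $d$ we have $h^2D=-d\gamma+\mathcal N$. The operator $\mathcal N$ collects the terms of $\partial_x^j(\bar u/h^2)$ in which a derivative falls on $h$. It preserves degree and strictly lowers the number of derivatives on the factors $\bar u$. So (8) is a finite triangular system, and each of its steps has the form
$$-U''-\bigl(1+(d-1)\gamma\bigr)U+Gs_1=f,\qquad U(0)=0,\quad U'(\pi/2)=T,\quad \ell(U)=0.\tag{9}$$

Integrating from $\zeta=0$ reduces (9) to two linear equations for the constants $U'(0)$ and $G$, with a matrix that is entire in $\gamma$. A solution of the homogeneous problem satisfies $(K-1-(d-1)\gamma)[U]_k=0$ for $k\ge3$. Unless (6) holds, $U$ is therefore a multiple of $s_1$, and then $\ell(U)=0$ forces $U=0$ and $G=0$. Thus the determinant vanishes only at the points (6).

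Induction gives existence, uniqueness and meromorphy. Through order $n$ we have $|d-1|\le n$, so every pole has $|\gamma|\ge8/n$. The determinant is non-zero at $\gamma=0$, so the solution in formal powers of $\gamma$ is also unique, and it is the one computed in [1]. ∎

## 4 The first order model

Put $A=\pi\bar u/2$ and $\Phi=S-C\eta_x+W\eta_{xxx}$. Then $T^1=0$ and
$$F^1=h^2\Bigl[\Phi-AA_x(\sin^2\zeta+\Omega_1\cos\zeta)-\frac{A^2h_x}{h}\,\Omega_1\cos\zeta\Bigr].$$
The profiles $1$, $\sin^2\zeta+\Omega_1\cos\zeta$ and $\Omega_1\cos\zeta$ have integrals $1$, $3/4$ and $1/12$ against $s_1$. Against $s_k$, for $k\ge3$, their integrals are $1/k$, $-P_k$ and $Q_k$, where
$$P_k=\frac1{k(K-1)},\qquad Q_k=\frac{K+2}{k(K-1)(K-4)}.$$
Since $h^2D(AA_x)=-2\gamma AA_x+2\gamma A^2h_x/h$, equation (8) gives for $k\ge3$
$$[U^1]_k=\frac{4h^2}{\pi}\left[\frac{\Phi}{k(K-1+\gamma)}+\frac{P_kAA_x}{K-1-\gamma}-\left(\frac{Q_k}{K-1-\gamma}+\frac{2\gamma P_k}{(K-1-\gamma)^2}\right)\frac{A^2h_x}{h}\right].$$

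Applying $\ell$ to (8) gives $\frac\pi2h^2G^1=\ell(F^1)-\sum(K-1)[U^1]_k/k$. Hence
$$G^1=c_0\Phi-c_1\bar u\bar u_x-c_2\frac{\bar u^2\eta_x}{\eta},$$
where, summing over $k\ge3$,
$$\begin{aligned}
c_0&=\frac8{\pi^2}\Bigl[1+\gamma\sum\frac1{K(K-1+\gamma)}\Bigr],\\
c_1&=\frac32+2\gamma\sum\frac1{K(K-1)(K-1-\gamma)},\\
c_2&=\frac16-2\gamma\sum\Bigl[\frac{K+2}{K(K-1)(K-4)(K-1-\gamma)}+\frac2{K(K-1-\gamma)^2}\Bigr].
\end{aligned}\tag{10}$$
The terms linear in $\gamma$ have coefficients $0.01321$, $0.00363$ and $-0.01511$, in agreement with [1, eq. (12)]. The nearest poles are at $\gamma=\pm8$, so the limiting ratio of successive terms has magnitude $1/8$ rather than $1/9$.

At $\gamma=1$ use partial fractions, together with $\sum_{k\ge1}(K-\mu)^{-1}=\pi\tan(\pi\sqrt\mu/2)/(4\sqrt\mu)$ and its $\mu$-derivative. In terms of $Z=\frac{\pi}{4\sqrt2}\tan\frac{\pi}{\sqrt2}$, the physical coefficients are
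$$c_0=\frac{\pi^2}{12},\qquad c_1=1+\frac{\pi^2}8+Z\approx1.50414,\qquad c_2=5-\frac{\pi^2}8+\frac72Z-2Z^2\approx0.14830.\tag{11}$$
The value $\pi^2/12$ was identified in [1] by comparison with lubrication theory.

## 5 Stagnation flow

To show that the possible poles actually occur, I follow the single monomial $\bar u\bar u_x^{\,n}$ in $G^n$. Terms of the top degree $n+1$ do not involve $S$, so set $S=0$. Since $\epsilon$ only counts order, set $\epsilon=1$ in this section and in Section 7.

Flat films admit exact stagnation flows; similarity forms of this kind appear in [10, 11]. Take
$$h=h(t),\qquad u=-\frac{\pi x}{4h^2}\,w(\zeta,\tau),\qquad d\tau=\frac{dt}{h^2},\qquad r=-h^2\bar u_x=\tfrac12\ell(w).$$
Then $v$ and $p$ are independent of $x$, and (1–5) reduce exactly to $h_\tau=rh$ and
$$w_\tau=w''+(1-\gamma)w+B(w,w),\qquad w(0)=w'(\pi/2)=0,\tag{12}$$
where
$$B(f,g)=\frac\pi4\bigl(fg+\Omega[f]\,g'\bigr)+\ell(f)\,g .$$
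The mean velocity of such a flow obeys
$$\bar u_t=\frac{\bar u}{h^2}\Bigl(\frac{r_\tau}{r}-2r\Bigr).\tag{13}$$

The hierarchy restricts to these flows. To see this, work modulo the ideal $J$ generated by $h_x,h_{xx},\dots$ and $\bar u_{xx},\bar u_{xxx},\dots$. Suppose that $U^j$ and $h^2G^j$ are multiples of $\bar ur^j$ for $j<n$. Then $u_{xx}$, $v_x$ and $p_x$ contribute nothing at order $n$. So $T^n\equiv0$, and $F^n$ is the multiple of $\bar ur^n$ given by (12). Because $\mathcal N$ maps into $J$, the coefficient of $\bar ur^n$ solves (9) on its own. In the absence of resonance, all other monomials outside $J$ have coefficient zero, which continues the induction.

A model of order $n$ thus gives polynomials
$$w=2rs_1+\cdots,\qquad r_\tau=g(r)=-\gamma r+g_2r^2+\dots+g_{n+1}r^{n+1}$$
that satisfy (12) up to $O(r^{n+2})$. By (13), the coefficient of $h^{2n-2}\bar u\bar u_x^{\,n}$ in $G^n$ is $(-1)^ng_{n+1}$ for $n\ge2$. For $n=1$ it is $2-g_2$.

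Now change parameter to $a=[w]_1=2r+O(r^2)$, so that
$$w=\sum_{d\ge1}a^dw_d,\qquad a_\tau=-\gamma a+\sum_{d\ge2}\alpha_da^d,\qquad w_1=s_1,\qquad [w_d]_1=0\ \ (d\ge2).$$
Equation (12) becomes the recursion
$$\alpha_d=[R_d]_1,\qquad \bigl(K-1-(d-1)\gamma\bigr)[w_d]_k=[R_d]_k\quad(k\ge3),\tag{14}$$
$$R_d=\sum_{i+j=d}B(w_i,w_j)-\sum_{j=2}^{d-1}j\,\alpha_{d+1-j}\,w_j .$$
Write $\Delta_d=8-(d-1)\gamma$. For $d\ge2$ write $w_d=\beta_ds_3+z_d$, where $z_d$ contains only modes $k\ge5$.

**Lemma.** *Let $n\ge1$ and $0\le\gamma\le8/n$, so that $\Delta_d>0$ for $d\le n$. Then $[R_2]_3=-1/24$, and for $3\le d\le n+1$*
$$[R_d]_3=-\rho_d\,\beta_{d-1}\qquad\text{with}\qquad d-2\le\rho_d\le2(d-2).\tag{15}$$

*Proof.* The idea is that the first mode interacts strongly with itself, whereas all the couplings between modes are weak.

*Interaction coefficients.* For odd $i$ and $j$, elementary integration gives
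$$[B(s_i,s_j)]_k=\frac k{2i}\left[\frac{j-i}{K-(j+i)^2}+\frac{j+i}{K-(j-i)^2}\right]-\frac{jk}{i(K-j^2)},\tag{16}$$
where the last term is replaced by $+3/(4i)$ when $k=j$. In particular $\alpha_2=7/4$, and $[R_2]_k=-P_k$ for $k\ge3$. Define
$$\begin{aligned}Mf&=B(s_1,f)+B(f,s_1)-\tfrac74f\\&=\bigl(\tfrac\pi2\sin\zeta-\tfrac34\bigr)f+\tfrac\pi4\bigl(\Omega_1f'+\Omega[f]\cos\zeta\bigr)+\ell(f)s_1 .\end{aligned}$$
For $d\ge3$ put $q=d-2$. Then
$$R_d=-\tfrac74q\,w_{d-1}+Mw_{d-1}+{\sum}'\bigl[B(w_i,w_j)-j\alpha_{i+1}w_j\bigr],\tag{17}$$
where $\sum'$ runs over $i+j=d$ with $i,j\ge2$.

From (16), $[Ms_3]_1=-37/120$ and $[Ms_3]_3=53/280$. For $k\ge5$,
$$[Ms_3]_k=-\frac{6k(K^2-25K+4)}{(K-1)(K-4)(K-9)(K-16)}.$$
As $0<K^2-25K+4<(K-9)(K-16)$, this is at most $8/k^3$ in modulus.

*Bounds.* I use $0\le\Omega_1<0.22$, $|\Omega_k|\le2$, and
$$\sum_{k\ge3}k^{-2}<\tfrac14,\qquad\sum_{k\ge3}k^{-4}<\tfrac1{64},\qquad\sum_{k\ge5}k^{-4}<\tfrac1{400}.$$
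The Cauchy–Schwarz inequality then gives three bounds.

- The part of $Ms_3$ in modes $k\ge5$ has $\|\cdot\|_0\le\frac85\cdot\frac1{20}=0.08$.
- Let $z$ contain only modes $k\ge5$, with $\|z\|_1=1$. Then $\|z\|_0\le\frac15$, $|\ell(z)|\le\frac1{20}$ and $|\Omega[z]|\le\frac1{10}$. Hence $\|Mz-\ell(z)s_1\|_0\le\frac{0.821}5+\frac\pi4(0.22+0.1)<0.42$. So $\|\Pi Mz\|_0\le0.42$ and $|[Mz]_1|\le0.47$.
- Let $f$ and $g$ contain only modes $k\ge3$, with $\|f\|_1=\|g\|_1=1$. Then $|f|\le\frac12$, $|\ell(f)|\le\frac18$, $|\Omega[f]|\le\frac14$ and $\|g\|_0\le\frac13$. Hence $\|B(f,g)\|_0\le\frac\pi4(\frac16+\frac14)+\frac1{24}<\frac38$.

*The induction.* Put $\kappa_d=\|z_d\|_1/|\beta_d|$. I prove (15) together with
$$\kappa_d\le\tfrac12\quad(2\le d\le n),\qquad|\alpha_d|\le|\beta_{d-1}|\quad(3\le d\le n+1).$$
For $k\ge5$ and $d\le n$ the divisors in (14) satisfy
$$\frac{\Delta_d}{K-1-(d-1)\gamma}\le\frac8{K-1}\le\frac5{3k}\le\frac13.\tag{18}$$
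To start, $\beta_2=-1/(24\Delta_2)$. For $k\ge5$ we have $k|[w_2]_k|/|\beta_2|\le192/(K-1)^2\le25/(3K)$, and so $\kappa_2\le5/12$.

Let $d\ge3$, and assume the claims for smaller indices. First consider the sum $\sum'$, which is present only if $d\ge4$. Take $2\le i\le j$ with $i+j=d$. Since $\Delta_m$ is positive and non-increasing for $m<d$, (14) and (15) give
$$|\beta_i|\le\frac{2^{i-2}(i-2)!}{24\,\Delta_2\cdots\Delta_i},\qquad \frac{|\beta_{d-1}|}{|\beta_j|}\ge\frac{(d-3)!}{(j-2)!\,\Delta_2\cdots\Delta_i}.$$
Also $\binom{d-4}{i-2}\ge2^{i-2}$, because $i\le j$. Therefore $|\beta_i\beta_j|\le|\beta_{d-1}|/(24(d-3))$. There are $d-3$ terms, so $\sum'|\beta_i\beta_j|\le|\beta_{d-1}|/24$. Using $\|w_i\|_1^2\le\frac{37}4\beta_i^2$ and $j\le q$, we obtain
$${\sum}'\|B(w_i,w_j)\|_0\le0.15\,|\beta_{d-1}|,\qquad{\sum}'j\,|\alpha_{i+1}\beta_j|\le\frac q{24}|\beta_{d-1}|.$$

Write $\kappa=\kappa_{d-1}$. Let $\chi=0$ if $d=3$, and $\chi=1$ otherwise. Project (17) on $s_1$, on $s_3$, and on the remaining modes, using (18) for the last when $d\le n$:
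$$|\alpha_d|/|\beta_{d-1}|\le\tfrac{37}{120}+0.47\kappa+0.15<1,$$
$$\bigl|\rho_d-\tfrac74q+\tfrac{53}{280}\bigr|\le0.42\kappa+\chi\bigl(0.15+\tfrac q{24}\bigr),$$
$$3\rho_d\kappa_d\le\tfrac74q\kappa+\chi\tfrac q{48}+5\,(0.08+0.42\kappa+0.15\chi).$$

If $d=3$, then $q=1$ and $\kappa\le5/12$. These give $1.38\le\rho_3\le1.74$ and $3\rho_3\kappa_3\le2.01$.

If $d\ge4$, then $q\ge2$ and $\kappa\le1/2$. These give $1.4q\le\rho_d\le2q$ and $3\rho_d\kappa_d\le0.9q+2.2\le2q$.

In both cases (15) holds and $\kappa_d<1/2$. ∎

## 6 Convergence

**Theorem 2.** *For every $n\ge1$, the coefficient of $\bar u\bar u_x^{\,n}$ in $G^n$ has a pole at $\gamma=8/n$. So the series for $G^n$ has radius of convergence exactly $8/n$, and it converges at $\gamma=1$ if and only if $n\le7$. At $\gamma=1$ there is no two-mode model of order eight.*

*Proof.* Differentiating $2r=a+\sum_{d\ge2}\ell(w_d)a^d$ in time gives
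$$g_{n+1}=-2^nn\gamma\,\ell(w_{n+1})+\bigl(\text{a polynomial in }\gamma,\ \alpha_2,\dots,\alpha_{n+1},\ \ell(w_2),\dots,\ell(w_n)\bigr).$$
Let $\gamma$ increase to $8/n$. The only divisor in (14) that tends to zero, for $d\le n+1$, is $\Delta_{n+1}$. So the polynomial and $\ell(z_{n+1})$ stay bounded. By the Lemma, however,
$$|\beta_{n+1}|\ge\frac{(n-1)!}{24\,(8-\gamma)(8-2\gamma)\cdots(8-n\gamma)}\to\infty .$$
Since $\ell(w_{n+1})=\beta_{n+1}/3+\ell(z_{n+1})$, the meromorphic function $g_{n+1}$ has a pole at $8/n$. With Theorem 1 this fixes the radius. In the borderline case $n=8$, divergence at $\gamma=1$ follows from Abel's theorem.

A model of order eight at $\gamma=1$ would solve (14) with $d=9$. This requires $[R_9]_3=0$. But the Lemma gives
$$R_*:=[R_9]_3=\frac{\rho_3\rho_4\cdots\rho_9}{24\cdot7!}\in\Bigl[\frac1{24},\frac{16}3\Bigr].\tag{19}$$
So no such model exists. ∎

The last conclusion concerns the physical equations, so it holds however $\gamma$ is introduced. The choice used in [2] deletes the last term of (1), and instead adds $(1-\gamma)u/\eta$ to the right of (4).

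**Theorem 3.** *With this modification, and the present ordering, the series of orders $n\le7$ again converge absolutely at $\gamma=1$, to the same model.*

*Proof.* The shear modes are now $\sin\sqrt\lambda\,\zeta$, with decay rate $\lambda/h^2$, where
$$\gamma=E(\lambda):=1-\tfrac{\pi\sqrt\lambda}2\cot\tfrac{\pi\sqrt\lambda}2=\sum_{j\ge1}\frac{2\lambda}{4j^2-\lambda}.$$
For $|\lambda|\le2$ we have $\operatorname{Re}(4j^2-\lambda)^{-1}\ge(4j^2+2)^{-1}$. So $E$ has just one zero in this disc, and on its boundary $|E|>\frac23+\frac29+\frac2{19}+\frac2{33}>1$. By Rouché's theorem there is a unique simple root $\lambda(\gamma)$ in the disc, analytic near $|\gamma|\le1$, with $\lambda(1)=1$. As $|\lambda|<16$, its mode $\phi$ can be normalised to have mean one.

Take $U^0=\bar u\phi$ and $G^0=-\lambda\bar u/h^2$. The proof of Theorem 1 applies, with (9) replaced by $-U''-d\lambda U+G\phi=f$ and the new surface condition. It remains to show that the homogeneous problem has only the zero solution when $0\le d\le8$ and $|\gamma|\le1$.

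Suppose first that $d\lambda=\lambda$. Multiplying by $\phi$ and integrating gives $G\int\phi^2=0$. The integral is non-zero because the root is simple. So $G=0$, and then the mean condition gives $U=0$.

Otherwise $U-G\phi/((d-1)\lambda)$ is either zero or a mode with eigenvalue $d\lambda$. If it is zero, the mean condition gives $G=0$ and $U=0$. If it is a mode, then $E(d\lambda)=E(\lambda)$, that is,
$$\sum_{j\ge1}\frac{4j^2}{(4j^2-\lambda)(4j^2-d\lambda)}=0.$$
Each denominator has imaginary part $-[4j^2(d+1)-2d\operatorname{Re}\lambda]\operatorname{Im}\lambda$, and the bracket is positive. So $\lambda$ is real.

Now $E$ increases on $(-\infty,4)$. Hence $\lambda\le1$, and we must have $4<d\lambda\le8$. Then $\gamma=E(\lambda)>0$. But $E$ also increases on $(4,8]$, so $E(d\lambda)\le E(8)=1-\sqrt2\pi\cot\sqrt2\pi<0$. This contradiction completes the proof. ∎

## 7 Eighth order

The obstruction shows up in actual solutions, and it cannot be avoided by leaving the class of polynomial models. Take $\gamma=1$ and a horizontal bed, and let $G_{[7]}=G^0+\dots+G^7$.

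**Theorem 4.** *If $\delta=\|w(\cdot,0)\|_1$ is small enough, the stagnation flow (12) exists for all time. It has $h\to h_\infty>0$ and $e^\tau[w]_1\to a_\infty=[w(\cdot,0)]_1+O(\delta^2)$. Whenever $a_\infty\ne0$, as $t\to\infty$,*
$$\bar u_t=G_{[7]}+\Lambda h^{14}\,\bar u\,\bar u_x^8\,\bigl(\log|\bar u_x|+O(1)\bigr),\qquad\Lambda=\tfrac13\,2^{11}R_*>0.\tag{20}$$
*Moreover, let $\mathcal G$ be any function of $\eta$, $\bar u$ and finitely many of their $x$-derivatives, of class $C^9$ near the final state of rest. Then at $x=0$*
$$|\partial_x(\bar u_t-\mathcal G)|\ge\bigl(\Lambda h_\infty^{14}-o(1)\bigr)\,|\bar u_x|^9\,\bigl|\log|\bar u_x|\bigr|.\tag{21}$$
*The seventh-order model attains this bound.*

*Proof.* On modes $k\ge k_0$ the heat semigroup satisfies
$$\|e^{\tau\partial_\zeta^2}f\|_1\le c\,(1+\tau^{-1/2})e^{-k_0^2\tau}\|f\|_0,\qquad\sum_kk\,\bigl|[e^{\tau\partial_\zeta^2}f]_k\bigr|\le c\,(1+\tau^{-3/4})e^{-k_0^2\tau}\|f\|_0.\tag{22}$$
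Also $\|B(f,g)\|_0\le c\|f\|_1\|g\|_1$. So Duhamel's formula defines a contraction on a ball of radius $O(\delta)$ in the norm $\sup e^\tau\|w\|_1$. The resulting solution is smooth for $\tau>0$.

The amplitude $a=[w]_1$ obeys $a_\tau=-a+O(\delta^2e^{-2\tau})$. Hence $a=a_\infty e^{-\tau}+O(e^{-2\tau})$, with $a_\infty$ as stated. Since $h_\tau=rh$, the thickness converges. Assume from now on that $a_\infty\ne0$.

Put $V(a)=\sum_{d\le8}a^dw_d$ and $X=w-V(a)$. Then $[X]_1=0$ and $\|X\|_1=O(a)$. By (12) and (14),
$$X_\tau=X''+f,\qquad\|f-a^9\,\Pi R_9\|_0\le c\,\bigl(a^{10}+|a|\,\|X\|_1\bigr).$$
Apply the first bound of (22), with $k_0=3$ and weight $e^{17\tau/2}$, starting from a late time. The term $|a|\|X\|_1$ is absorbed because $a$ is small, and so $\|X\|_1=O(e^{-17\tau/2})$. Therefore
$$\frac{d}{d\tau}[X]_3=-9[X]_3+R_*a_\infty^9e^{-9\tau}+O(e^{-19\tau/2}),$$
which integrates to
$$[X]_3=-R_*a^9\log|a|+O(a^9).$$
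The second bound of (22), with $k_0=5$, gives $\sum_{k\ge5}k|[X]_k|=O(a^9)$.

Let $r_0=\frac12\ell(V(a))$, and let $g$ be the polynomial of the seventh-order model. Using $\ell(X'')=-\sum k[X]_k$, we find
$$r=r_0+\tfrac16[X]_3+O(a^9),\qquad r_\tau=g(r_0)-\tfrac32[X]_3+O(a^9).$$
Since $g'(0)=-1$, it follows that $r_\tau=g(r)-\frac43[X]_3+O(a^9)$. Substituting this and $a=2r+O(r^2)$ into (13) proves (20).

For the lower bound put $\xi=\bar u_x$. On these flows $G_{[7]}=\bar u\,\Gamma(h,\xi)$, where $\Gamma$ is analytic and $\Gamma(h,0)=-1/h^2$. So $\xi$ eventually tends monotonically to zero, and (5) and (20) give $dh/d\xi=-h/\Gamma+O(\xi^7)$. By Gronwall's inequality, $h$ equals an analytic function of $\xi$ plus $O(\xi^8)$.

At $x=0$ we have $\partial_x\mathcal G=\xi\,\partial\mathcal G/\partial\bar u$, and this partial derivative is a $C^8$ function of $(h,\xi)$. Taylor's theorem now gives
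$$\partial_x(\bar u_t-\mathcal G)=\xi\,\bigl[\,Y(\xi)+\Lambda h_\infty^{14}\xi^8\log|\xi|+O(\xi^8)\,\bigr],$$
where $Y$ is a polynomial of degree at most seven. If $Y=0$, as it is for $G_{[7]}$, then (21) holds with asymptotic equality. If $Y\ne0$, it dominates the logarithmic term and the error is larger. ∎

## 8 Higher order models

The remedy is to give the resonant term its own equation, as in a Poincaré–Dulac normal form. If the new amplitude is introduced only at the order where it is needed, one equation gains many orders.

Keep $\gamma=1$, restore $\epsilon$, and allow any $S$. Fix an odd integer $m\ge3$, and introduce fields $b_k(x,t)$ for $3\le k\le m-2$. Give $\bar u$ and its derivatives *weight* 1, and give $b_k$ and its derivatives weight $K$. Define a model as in Section 3, with weight in place of degree, and with the additional equations
$$\partial_tb_k=-\frac{K}{h^2}b_k+\sum_{j=0}^{N+1-K}\epsilon^jH_k^j.\tag{23}$$
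Each $H_k^j$ is a polynomial of weight exactly $K$, and $H_k^0$ does not involve $b_k$. In particular, (23) is linear in $b_k$ and is forced by the earlier fields.

**Theorem 5.** *The Navier–Stokes equations have a model of order $N=m^2-2$ in the $(m+1)/2$ fields $\eta,\bar u,b_3,\dots,b_{m-2}$. Thus three fields give order 23, and four give order 47.*

*Proof.* Put $\psi_k=s_k-s_1/k$. This profile has zero mean, satisfies the homogeneous boundary conditions, and obeys
$$-\psi_k''-K\psi_k=(k-1/k)s_1.$$
By its weight, $b_k$ cannot appear before order $K-1$. At that order let it appear only through the terms
$$b_k\psi_k\ \text{ in }U^{K-1},\qquad-\frac2\pi\Bigl(k-\frac1k\Bigr)\frac{b_k}{h^2}\ \text{ in }G^{K-1}.$$
By the identity for $\psi_k$, their net contribution to (8) is $h^2H_k^0\psi_k$.

At a general order $n$, the new unknowns are $U^n$, $G^n$, and $H_k^{n+1-K}$ for those $k$ with $K\le n+1$. The last of these enter (8) only through $h^2H_k^{n+1-K}\psi_k$. All known terms have weight at most $n+1$, because (23) preserves weight.

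On monomials of weight $d$ we again have $h^2D=-d+\mathcal N$. Now $\mathcal N$ either moves a derivative from an amplitude onto $h$, or replaces a factor $\partial_x^jb_k$ by $h^2\partial_x^jH_k^0$. Order the monomials lexicographically: first by the numbers of factors $b_{m-2},\dots,b_3$, derivatives included, and then by the number of derivatives on amplitudes. The operator $\mathcal N$ strictly lowers this well-founded order, so the system is again finite and triangular.

If $d$ is not an odd square greater than 1, solve (9) as before.

If $d=K\ge9$, then $k\le m-2$, because $d\le N+1<m^2$. So an unknown coefficient $H$ is available, and the step becomes
$$-U''-KU+Gs_1+H\psi_k=f.$$
Impose the conditions of (9) together with $[U]_k=0$. These give three linear equations for $U'(0)$, $G$ and $H$. In the homogeneous problem, the $s_k$ component gives $H=0$. The other components, with $[U]_k=\ell(U)=0$, then give $U=0$ and $G=0$. Every step is therefore solvable. ∎

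For example, the three-field model retains $G^0,\dots,G^7$ unchanged. It first feels the new field through the term $-16\epsilon^8b_3/(3\pi h^2)$ in $\bar u_t$.

## 9 Remarks

Every coefficient of the second-order model in [1] is now known to be a partial sum of a convergent series. The artificial parameter is in fact unnecessary. Through seventh order, the exact coefficients follow from the constant-coefficient problems (9) at $\gamma=1$.

The order of a model here is the order of its residual in the Navier–Stokes equations, for velocities of size 1 that need not be near local equilibrium. I do not claim that the truncated models are well posed, nor do I estimate the distance between their solutions and those of the fluid. Theorem 4 does concern true solutions. They are unbounded in $x$, like all stagnation flows, but the comparison (21) is made at a single point.

I have proved that order seven is the limit for two fields. For three or more fields, I have not determined whether the next resonant coefficient is non-zero, so the orders in Theorem 5 are lower bounds.

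## References

[1] A. J. Roberts, Long-wave models of thin film fluid dynamics, arXiv:chao-dyn/9411001 (1994). See also *Phys. Lett. A* 212 (1996) 63–71.

[2] A. J. Roberts and Z. Li, An accurate and comprehensive model of thin fluid flows with inertia on curved substrates, *J. Fluid Mech.* 553 (2006) 33–73.

[3] C. Ruyer-Quil and P. Manneville, Improved modeling of flows down inclined planes, *Eur. Phys. J. B* 15 (2000) 357–369. See also *Phys. Fluids* 14 (2002) 170–183.

[4] D. Bresch and P. Noble, Mathematical justification of a shallow water model, *Methods Appl. Anal.* 14 (2007) 87–118.

[5] H. Yu, Global existence and the long-wave limit for Navier–Stokes films with order-one thickness variations, arXiv:2612.28400 (2026).

[6] X. Cabré, E. Fontich and R. de la Llave, The parameterization method for invariant manifolds I, *Indiana Univ. Math. J.* 52 (2003) 283–328.

[7] G. Haller and S. Ponsioen, Nonlinear normal modes and spectral submanifolds, *Nonlinear Dyn.* 86 (2016) 1493–1534.

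[8] C. Foias and J.-C. Saut, Linearization and normal form of the Navier–Stokes equations with potential forces, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 4 (1987) 1–47.

[9] Th. Gallay and C. E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier–Stokes and vorticity equations on $\mathbb R^2$, *Arch. Ration. Mech. Anal.* 163 (2002) 209–258.

[10] C. Y. Wang, Liquid film on an unsteady stretching surface, *Quart. Appl. Math.* 48 (1990) 601–610.

[11] M. G. Blyth and C. Pozrikidis, Stagnation-point flow against a liquid film on a plane wall, *Acta Mech.* 180 (2005) 203–219.
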